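\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\al}{\alpha}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\leg}{\Bigl(\frac{-1}p\Bigr)}

\begin{document}

\title[An exact $p$-adic form of a congruence]{An exact $p$-adic form of a congruence of van Hamme, Mortenson and Sun}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11B65; Secondary 11A07, 11B68, 11G55, 11S80}

\begin{abstract}
For primes $p>3$, Z.-W. Sun showed that
$$\sum_{k=0}^{m}(4k+1)\binom{-1/2}k^3\equiv(-1)^{(p-1)/2}p+p^3E_{p-3}\pmod{p^4},$$
where $m$ is $p-1$ or $(p-1)/2$ and $E_{p-3}$ is an Euler number. We replace this congruence by an equality of $p$-adic numbers. It holds for every odd prime $p$, for sums running over any number of periods, and for the more general summand $(2k+\al)\binom{-\al}k^3$ with $\al\in\Z_p$. One power series governs both truncations. For rational $\al\in(0,1]$ we evaluate all its coefficients in terms of $p$-adic multiple polylogarithms. We also obtain elementary formulas modulo $p^5$ and Dwork-type congruences modulo $p^{4r}$.
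\end{abstract}

\maketitle

\section{Introduction}

By a classical result of G. Bauer, the numbers
$$A_N=\sum_{k=0}^{N-1}(4k+1)\binom{-1/2}k^3\qquad(N=1,2,3,\ldots)$$
tend to $2/\pi$. L. van Hamme \cite{vH} predicted the value of $A_{(p+1)/2}$ modulo $p^3$ for odd primes $p$. His prediction was proved by E. Mortenson \cite{Mo}, and again by W. Zudilin \cite{Zu} with the WZ method. Z.-W. Sun \cite{Su1} then found the next term: for any prime $p>3$,
\begin{equation}\label{sun}
A_p\equiv A_{(p+1)/2}\equiv p\leg+p^3E_{p-3}\pmod{p^4}.
\end{equation}
Here $(\frac{\cdot}p)$ is the Legendre symbol, and the Euler polynomials and numbers are given by
$$\frac{2e^{xt}}{e^t+1}=\sum_{n=0}^\infty E_n(x)\frac{t^n}{n!},\qquad E_n=2^nE_n\Bigl(\frac12\Bigr).$$

From now on $p$ is an odd prime. For $\al\in\Z_p$ we always write $a=\langle-\al\rangle_p$ for the least nonnegative residue of $-\al$ modulo $p$, and we put
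$$\al'=\frac{\al+a}p,\qquad S_N(\al)=\sum_{k=0}^{N-1}(2k+\al)\binom{-\al}k^3.$$
Thus $(1/2)'=1/2$ and $A_N=2S_N(1/2)$. V. J. W. Guo and C. Wang \cite[Theorem 1.5]{GW} extended \eqref{sun} to
\begin{equation}\label{gw}
S_p(\al)\equiv S_{a+1}(\al)\equiv(-1)^a(\al+a)+(\al+a)^3E_{p-3}(\al)\pmod{p^4}
\end{equation}
for $p>3$. For longer sums, Guo and Zudilin \cite{GZ} proved the conjecture (B.3) of H. Swisher \cite{Sw}, namely
$$A_{(p^r+1)/2}\equiv p\leg A_{(p^{r-1}+1)/2}\pmod{p^{3r}},$$
together with its companion for $A_{p^r}$. Congruences comparing the lengths $pn$ and $n$ of Ramanujan-type sums were conjectured by Sun \cite{Su2}. On heuristic grounds, J. Guillera \cite{G1,G2} proposed that such congruences are the beginning of a full expansion in powers of $pn$, whose coefficients are $p$-adic analogues of real constants.

We establish such an expansion for $S_N(\al)$, at both kinds of truncation. Let $\Z_p\langle y\rangle$ be the ring of power series over $\Z_p$ whose coefficients tend to $0$, and let $\varphi$ be Euler's totient function.

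\begin{theorem}\label{t1}
Let $p$ be an odd prime, let $\al\in\Z_p$, and set $\mu=\max\{1,p-3\}$. There is a series $\Psi_\al(y)\in\Z_p\langle y\rangle$ with the following properties.

{\rm(i)} If $n$ is any positive integer and
\begin{equation}\label{pairs}
(N,\nu)=(pn,\,n)\quad\text{or}\quad(N,\nu)=\bigl(p(n-1)+a+1,\ 1-\al'-n\bigr),
\end{equation}
then
\begin{equation}\label{exact}
S_N(\al)=(-1)^ap\,S_n(\al')-p^3n^3\binom{-\al'}n^3\Psi_\al(\nu).
\end{equation}

{\rm(ii)} The coefficient of $y^j$ in $\Psi_\al(y)$ is divisible by $p^{\min\{j,\mu\}}$, and
\begin{equation}\label{const}
\Psi_\al(0)\equiv E_{\varphi(p^r)-2}(\al)\pmod{p^r}\qquad\text{whenever }p^r>3.
\end{equation}
\end{theorem}

\begin{remark}
(a) For $p>3$, the case $n=1$ reduced modulo $p^4$ is \eqref{gw}. For $\al=1/2$ and $N=pn$, the identity \eqref{exact} has the shape predicted in \cite[Section 4]{G2}. Lemma \ref{main} below gives a version for every length $N$.

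(b) In \cite{Su1} the congruence \eqref{sun} is stated for $p=3$ as well. But $A_2=3/8\equiv-3-3^3\pmod{3^4}$, so there $E_0$ has to be replaced by $-1$. This agrees with \eqref{const}, as $E_4=5$.
\end{remark}

\begin{corollary}\label{cor}
{\rm(i)} Let $p$ be an odd prime with $p^r>3$, and put $q=p^{r-1}$. Then, modulo $p^{4r}$,
\begin{align}
A_{p^r}&\equiv p\leg A_q-8p^{3r}\binom{-1/2}{q}^3E_{\varphi(p^r)-2},\label{c1}\\
A_{(p^r+1)/2}&\equiv p\leg A_{(q+1)/2}+p^{3r}\binom{-1/2}{(q-1)/2}^3E_{\varphi(p^r)-2}.\label{c2}
\end{align}

{\rm(ii)} For any positive integer $m$ and any prime $p\geqslant m+3$,
\begin{equation}\label{c3}
\sum_{n=1}^m(-1)^n\binom mn\frac{A_{pn}-p\bigl(\frac{-1}p\bigr)A_n}{8n^3\binom{-1/2}n^3}\equiv p^3E_{\varphi(p^m)-2}\pmod{p^{m+3}}.
\end{equation}
\end{corollary}

Our second theorem makes the term after \eqref{gw} explicit. It involves the Bernoulli number $B_{p-3}$ and the harmonic numbers $H_k=\sum_{j=1}^k1/j$.

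\begin{theorem}\label{t2}
Let $p>3$ be a prime, let $\al\in\Z_p$, and define
$$W_a=(-1)^a\biggl(B_{p-3}+\sum_{k=1}^a(-1)^k\frac{6kH_k-1}{k^3}\biggr).$$
Then, modulo $p^5$,
\begin{align}
S_p(\al)&\equiv(-1)^a(\al+a)+(\al+a)^3\bigl(E_{p^2-p-2}(\al)+pW_a\bigr),\label{five1}\\
S_{a+1}(\al)&\equiv(-1)^a(\al+a)+(\al+a)^3\bigl(E_{p^2-p-2}(\al)-(\al+a)W_a\bigr).\label{five2}
\end{align}
In particular,
\begin{align}
A_p&\equiv p\leg+p^3E_{p^2-p-2}+\frac{p^4}4W_{(p-1)/2}\pmod{p^5},\label{five3}\\
A_{(p+1)/2}&\equiv p\leg+p^3E_{p^2-p-2}-\frac{p^4}8W_{(p-1)/2}\pmod{p^5}.\label{five4}
\end{align}
\end{theorem}

\begin{remark}
The two sums in \eqref{sun} therefore agree modulo $p^5$ exactly when $p\mid W_{(p-1)/2}$. This happens for $p=5$ but not for $p=7$.
\end{remark}

We now describe all the coefficients of $\Psi_\al$. Let $\al\in(0,1]$ be rational, with denominator $d$ prime to $p$. Then $\al'$ also lies in $(0,1]$ and has denominator $d$. For positive integers $s_1,\ldots,s_l$, the series
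$$\Li^\al_{s_1,\ldots,s_l}(t)=\sum_{k_1>\cdots>k_l\geqslant0}\frac{(-1)^{k_1}t^{d(k_1+\al)}}{(k_1+\al)^{s_1}\cdots(k_l+\al)^{s_l}}$$
is an iterated integral of rational forms with poles only at $0$, $\infty$ and the roots of $1+t^d$. The integration theory of R. Coleman \cite{C} continues it $p$-adically to $t=1$ (see Section 4), and we write $\zeta_\al(s_1,\ldots,s_l)$ for the value there. This is the construction by which H. Furusho \cite{F} defined $p$-adic multiple zeta values. Set
\begin{align*}
Z_\al(y)={}&\sum_{l\geqslant0}\ \sum_{1\leqslant s_1,\ldots,s_l\leqslant3}\bigl(2\zeta_\al(2,s_1,\ldots,s_l)+y\,\zeta_\al(3,s_1,\ldots,s_l)\bigr)\prod_{i=1}^l\binom3{s_i}y^{s_i}\\
={}&2\zeta_\al(2)+\bigl(\zeta_\al(3)+6\zeta_\al(2,1)\bigr)y\\
&+\bigl(3\zeta_\al(3,1)+6\zeta_\al(2,2)+18\zeta_\al(2,1,1)\bigr)y^2+\cdots.
\end{align*}
With $(x)_k=x(x+1)\cdots(x+k-1)$, this is the Taylor series of the real function
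$$\sum_{k=0}^\infty(-1)^k\frac{2(k+\al)+y}{(k+\al)^3}\cdot\frac{(\al+y)_k^3}{(\al)_k^3},$$
in which each multiple sum has been replaced by its $p$-adic value. We write $\Gamma_p$ for Morita's $p$-adic gamma function.

\begin{theorem}\label{t3}
Let $p$ be an odd prime, and let $\al\in(0,1]$ be rational with denominator prime to $p$. Then $Z_\al(y)\in p^2\Z_p\langle y\rangle$ and
\begin{equation}\label{psiZ}
\Psi_\al(y)=\biggl(\frac{\Gamma_p(\al+py)}{\Gamma_p(\al)\Gamma_p(py)}\biggr)^3Z_\al(py)-\frac{(-1)^a}{p^2}Z_{\al'}(y).
\end{equation}
Consequently, for every $n\geqslant1$ and both pairs $(N,\nu)$ in \eqref{pairs},
\begin{equation}\label{clean}
S_N(\al)+N^3\binom{-\al}N^3Z_\al(p\nu)=(-1)^ap\biggl(S_n(\al')+n^3\binom{-\al'}n^3Z_{\al'}(\nu)\biggr).
\end{equation}
\end{theorem}

\begin{remark}
Taking $\al=1/2$ and $n=1$, we get both sums in \eqref{sun} modulo every power of $p$. The constant term of \eqref{psiZ} is essentially Coleman's relation \cite{C} between polylogarithms and $p$-adic $L$-values. Expansions of multiple harmonic sums in terms of $p$-adic multiple zeta values were obtained by D. Jarossay \cite{J}.
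\end{remark}

Section 2 treats Theorem \ref{t1} and its corollary. Sections 3 and 4 are devoted to Theorems \ref{t2} and \ref{t3}, and only Section 4 uses Coleman's theory.

\section{Proof of Theorem \ref{t1}}

We regard $S_N(\al)$ as a polynomial in $\al$. The first identity below is a telescoping relation of WZ type. The idea of deriving supercongruences from zeros in an auxiliary parameter also underlies the method of \cite{GZ}.

\begin{lemma}
For any positive integers $M$ and $N$ we have
\begin{gather}
S_N(\al)+S_N(\al+1)=(-1)^{N-1}(2\al+N)\binom{\al+N-1}{N-1}^3,\label{rec}\\
S_N(1-N-\al)=(-1)^NS_N(\al),\qquad(-1)^NS_N(M)=(-1)^MS_M(N).\label{sym}
\end{gather}
Moreover, in $\Q[\al]$,
\begin{equation}\label{jet}
S_N(\al)\equiv(-1)^j(\al+j)\pmod{(\al+j)^3}\qquad(0\leqslant j<N).
\end{equation}
\end{lemma}

\begin{proof}
For $N=1$, \eqref{rec} is trivial. After division by $(-1)^N(\al+1)_{N-1}^3/N!^3$, the step from $N$ to $N+1$ becomes the identity
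$$(2N+\al)\al^3+(2N+\al+1)(\al+N)^3=(2\al+N+1)(\al+N)^3+(2\al+N)N^3.$$

Replacing $\al$ by $-N-\al$ in \eqref{rec} shows that $(-1)^NS_N(1-N-\al)$ satisfies the same recurrence. A polynomial $h$ with $h(\al)+h(\al+1)=0$ vanishes, so the first identity in \eqref{sym} follows. Since $S_N(0)=0$, we also have
\begin{align*}
S_N(M)&=\sum_{k=0}^{M-1}(-1)^{M-1-k}\bigl(S_N(k)+S_N(k+1)\bigr)\\
&=(-1)^{M+N}\sum_{k=0}^{M-1}(2k+N)\binom{-N}k^3,
\end{align*}
which is the second one.

Finally, \eqref{jet} is clear for $j=0$. For $0<j<N$ the right side of \eqref{rec} is divisible by $(\al+j)^3$, so \eqref{jet} follows by induction on $j$.
\end{proof}

Let $\T=\Z_p\langle z,y\rangle$, and for $m\geqslant1$ put $\T_m=\Z_p[pz,py]+p^m\T$. This subring consists of the series whose homogeneous part of each degree $j$ is divisible by $p^{\min\{j,m\}}$. It contains $\Z_p[[pz,py]]$. By Strassman's theorem, a series in $\Q_p\langle y\rangle=\Z_p\langle y\rangle[1/p]$ with infinitely many zeros in $\Z_p$ is zero. We may thus identify our series with the functions they define.

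We use the following facts from \cite[Chapter VII, Section 1]{Ro}. We have $\Gamma_p(0)=1$, and $\Gamma_p(u+1)/\Gamma_p(u)$ equals $-u$ if $p\nmid u$ and $-1$ if $p\mid u$. Also,
\begin{equation}\label{refl}
\Gamma_p(u)\Gamma_p(1-u)=-(-1)^{\langle-u\rangle_p}.
\end{equation}
For $u\in p\Z_p$ we have $\Gamma_p(u)\equiv1\pmod p$ and
\begin{equation}\label{loggamma}
\log\Gamma_p(u)=\lambda_0u-\sum_{m=1}^\infty\frac{\lambda_mu^{2m+1}}{2m(2m+1)},
\end{equation}
where $\lambda_0\in\Q_p$ and $\lambda_m=\lim_{r\to\infty}p^{-r}\sum_{0<j<p^r,\,p\nmid j}j^{-2m}$ for $m\geqslant1$. Summing over the powers of a primitive root modulo $p^r$ shows that $p\lambda_m\in\Z_p$ for $m\geqslant1$, and that $\lambda_m\in\Z_p$ if $p-1\nmid2m$.

Put
$$\beta(u,x)=\frac{\Gamma_p(u)\Gamma_p(x)}{\Gamma_p(u+x)}.$$
For $x\in p\Z_p$ we then have
\begin{equation}\label{betarec}
\frac{\beta(u,x)}{\beta(u+1,x)}=\begin{cases}1+x/u&\text{if }p\nmid u,\\1&\text{if }p\mid u.\end{cases}
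\end{equation}

\begin{lemma}\label{gam}
We have $\beta(pz,py)^{\pm3}\in1+p^3\T$, and $\beta(pz-c,py)^{\pm3}\in\T_{p-1}$ for $0\leqslant c<p$.
\end{lemma}

\begin{proof}
By \eqref{loggamma},
$$\ell:=3\log\beta(pz,py)=\sum_{j=3,5,7,\ldots}\frac{3\lambda_{(j-1)/2}\,p^j}{j(j-1)}\bigl((z+y)^j-z^j-y^j\bigr).$$
The term of degree $j$ has $p$-adic valuation at least $j$ if $j<p$, at least $p-1+v_p(3)$ if $j=p$, and at least $j-1-\lfloor\log j/\log p\rfloor\geqslant p$ if $j\geqslant p+2$. So $\ell\in\T_{p-1}\cap p^3\T$. Each $\ell^k/k!$ with $k\geqslant1$ lies in $p^3\T$. It lies in $\T_{p-1}$ if $k<p$, and in $p^p\T$ if $k\geqslant p$. Summing $\exp(\pm\ell)$ gives the assertions for $c=0$. The other cases follow from \eqref{betarec}.
\end{proof}

The next lemma is the heart of the proof. Note that $N'=\lceil N/p\rceil$ for a positive integer $N$.

\begin{lemma}\label{main}
There is a function $\Phi:\Z_p^2\to\Z_p$, with $\Phi(pz-c,py-b)\in\T$ for $0\leqslant b,c<p$, such that
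\begin{equation}\label{defPhi}
S_N(\al)-(-1)^ap\,S_{N'}(\al')=-N^3\binom{-\al}N^3\Phi(\al,N)
\end{equation}
for all $\al\in\Z_p$ and $N\geqslant1$. For $u\in\Z_p$ and $x\in p\Z_p$ it satisfies
\begin{equation}\label{diff}
u^3\Phi(u,x)+(u+x)^3\Phi(u+1,x)=G(u,x),
\end{equation}
where
$$G(u,x)=\begin{cases}2u+x&\text{if }p\nmid u,\\(2u+x)\bigl(1-\beta(u,x)^3\bigr)&\text{if }p\mid u.\end{cases}$$
Furthermore, $\Phi(pz-c,py)\in\T_\mu$ for $0\leqslant c<p$.
\end{lemma}

\begin{proof}
(i) Fix $N$, and let $D_N(\al)$ be the left side of \eqref{defPhi}. On the class $-a+p\Z_p$ it is a polynomial in $\al$. The zeros of $\binom{-\al}N$ in this class are the points $-j$ with $0\leqslant j=a+pl<N$. For such $j$ we have $l<N'$ and $\al+j=p(\al'+l)$. Hence \eqref{jet} gives
$$D_N(\al)\equiv(-1)^j(\al+j)-(-1)^{a+l}p(\al'+l)=0\pmod{(\al+j)^3}.$$
When $\al=pz-a$, the other linear factors of $(\al)_N$ are units of $\Z_p\langle z\rangle$. So \eqref{defPhi} defines a function $\Phi(\cdot,N)$ on $\Z_p$ with $\Phi(pz-a,N)\in\Q_p\langle z\rangle$.

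(ii) We check \eqref{diff} for $u=\al$ and $x=N=pn$. By \eqref{defPhi}, the sum $D_N(\al)+D_N(\al+1)$ is $(-1)^{N-1}\binom{\al+N-1}{N-1}^3$ times the left side of \eqref{diff}.

If $p\nmid\al$, then passing from $\al$ to $\al+1$ fixes $\al'$ and lowers $a$ by one. Thus the sum equals $S_N(\al)+S_N(\al+1)$, which is given by \eqref{rec}.

If $p\mid\al$, then $\al'$ increases by one and $a$ changes from $0$ to $p-1$. By \eqref{rec} the sum equals
$$(-1)^{N-1}(2\al+N)\biggl(\binom{\al+N-1}{N-1}^3-\binom{\al'+n-1}{n-1}^3\biggr),$$
and here
$$\binom{\al'+n-1}{n-1}=\binom{\al+N-1}{N-1}\prod_{\substack{0<j<N\\p\nmid j}}\frac j{\al+j}=\binom{\al+N-1}{N-1}\beta(\al,N).$$
In both cases \eqref{diff} follows for all but finitely many $\al$, and then for all $\al$ by continuity.

(iii) Next we interpolate in $n$. Applying \eqref{diff} with $u=pz+1,\ldots,pz+p-1$, we get
$$\Phi(pz+1,pn)=P(z,n)+Q(z,n)\Phi(pz+p,pn),$$
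where
\begin{align*}
P(z,y)&=\sum_{j=1}^{p-1}(-1)^{j-1}\frac{2(pz+j)+py}{(pz+j)^3}\prod_{0<i<j}\Bigl(1+\frac{py}{pz+i}\Bigr)^3,\\
Q(z,y)&=\prod_{j=1}^{p-1}\Bigl(1+\frac{py}{pz+j}\Bigr)^3.
\end{align*}
Both series lie in $\Z_p[[pz,py]]$, and $Q$ has constant term $1$. Pairing $j$ with $p-j$ shows that $P\equiv0\pmod p$. Define
\begin{align*}
Lf&=z^3f(z,y)+(z+y)^3Q(z,y)f(z+1,y),\\
K&=p^{-2}(2z+y)\bigl(1-\beta(pz,py)^3\bigr)-(z+y)^3P(z,y).
\end{align*}
Then $K\in p\T$ by Lemma \ref{gam}. Equation \eqref{diff} with $u=pz$ says that $\Phi(pz,pn)$ solves the equation $Lf=K$ specialized at $y=n$.

Consider the map
$$\T\oplus\bigoplus_{i=0}^2\Z_p\langle y\rangle z^i\longrightarrow\T,\qquad(f,g)\longmapsto Lf+g.$$
Modulo $p$ it is $\mathbb F_p[y]$-linear, and $Lz^m$ is $2z^{m+3}$ plus terms of lower degree in $z$. So the map is bijective modulo $p$. Both modules are torsion-free and $p$-adically complete, hence the map is bijective. The same argument applies with $y$ specialized to $n$, and the resulting bijection survives inverting $p$.

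Write $K=Lf+g$. Then $f\in p\T$, since $K\in p\T$. Uniqueness at $y=n$ gives $f(z,n)=\Phi(pz,pn)$ and $g(z,n)=0$ for all $n\geqslant1$. In particular $g=0$.

(iv) We claim that $f\in\T_\mu$. For $p=3$ this holds because $f\in p\T$. Let $p>3$. We show by induction on $e=1,\ldots,p-3$ that $f$ has total degree less than $e$ modulo $p^e$.

By Lemma \ref{gam},
$$p^3K=(2pz+py)\bigl(1-\beta(pz,py)^3\bigr)-(pz+py)^3P\in\T_p,$$
so $K$ has degree at most $e+2$ modulo $p^e$. The part of $Q-1$ of degree $i$ is divisible by $p^i$ and vanishes for $i=0$. By the induction hypothesis, $(Q-1)f(z+1,y)$ therefore has degree less than $e$ modulo $p^e$. It follows that
$$z^3f(z,y)+(z+y)^3f(z+1,y)$$
has degree at most $e+2$ modulo $p^e$. If $f\not\equiv0\pmod{p^e}$, the top homogeneous part of this polynomial is that of $f$ times $z^3+(z+y)^3$, which is not a zero divisor modulo $p^e$. This completes the induction.

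(v) Now apply \eqref{diff} with $u=pz-1,\ldots,pz-(p-1)$ in turn. Only units are inverted, so $\Phi(pz-c,pn)$ is the value at $y=n$ of a series in $\T_\mu$ independent of $n$.

If $p\nmid N$, then $(N+1)'=N'$, and so $D_{N+1}(\al)-D_N(\al)=(2N+\al)\binom{-\al}N^3$. This means that
$$N^3\Phi(\al,N)+(\al+N)^3\Phi(\al,N+1)=2N+\al.$$
Taking $N=pn-1,\ldots,pn-(p-1)$ in turn, we see that $\Phi(pz-c,pn-b)$ is the value at $y=n$ of a series in $\T$ independent of $n$. These series extend $\Phi$ to $\Z_p^2$, and \eqref{diff} extends to all $x\in p\Z_p$ by continuity.
\end{proof}

\begin{lemma}\label{prop}
For $u,v\in\Z_p$ and $x\in p\Z_p$ we have
\begin{equation}\label{Phisym}
\Phi(u,v)=\Phi(v,u)\qquad\text{and}\qquad\Phi(u,1-u-x)=\Phi(u,x).
\end{equation}
If $p^r>3$, then $\Phi(u,0)\equiv E_{\varphi(p^r)-2}(u)\pmod{p^r}$.
\end{lemma}

\begin{proof}
Let $M$ and $N$ be positive integers. As $\langle-M\rangle_p\equiv M+M'\pmod2$, we may write \eqref{defPhi} as
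\begin{multline*}
(-1)^NS_N(M)-(-1)^{M+M'+N+N'}p\,(-1)^{N'}S_{N'}(M')\\
=-\biggl(\frac{(M+N-1)!}{(M-1)!\,(N-1)!}\biggr)^3\Phi(M,N).
\end{multline*}
The left side is symmetric in $M$ and $N$ by \eqref{sym}. Hence $\Phi$ is symmetric, by density.

Put $w=1-N-x$. Then $w'=1-N'-x'$ and $\langle-w\rangle_p=p-1-\langle-N\rangle_p\equiv N+N'\pmod2$. So \eqref{sym} gives $D_N(w)=(-1)^ND_N(x)$. Also $\binom{-w}N=(-1)^N\binom{-x}N$. Thus $\Phi(1-N-x,N)=\Phi(x,N)$ for all but finitely many $x$. Continuity and symmetry now yield the second identity in \eqref{Phisym}.

Finally let $k=\varphi(p^r)-2$, so that $k\geqslant r$. By \eqref{diff}, $\Phi(u,0)+\Phi(u+1,0)$ equals $2u^{-2}$ if $p\nmid u$ and $0$ if $p\mid u$. In either case it is congruent modulo $p^r$ to $2u^k=E_k(u)+E_k(u+1)$. So the continuous function $h(u)=\Phi(u,0)-E_k(u)$ satisfies $h(u+p^s)\equiv-h(u)\pmod{p^r}$ for all $s$. Letting $s\to\infty$ gives $h(u)\equiv0\pmod{p^r}$.
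\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Define
\begin{equation}\label{defPsi}
\Psi_\al(y)=\beta(\al,py)^{-3}\Phi(\al,py).
\end{equation}
By Lemmas \ref{gam} and \ref{main}, this is the value at $z=\al'$ of an element of $\T_\mu$. Together with Lemma \ref{prop} and $\beta(\al,0)=1$, this proves (ii).

Let $(N,\nu)$ be as in \eqref{pairs}. Then $N=pn-b$ with $b=0$ or $b=p-1-a$, respectively. The multiples of $p$ among $\al,\ldots,\al+N-1$ are $p\al',\ldots,p(\al'+n-1)$. Therefore
$$(\al)_N=(-1)^Np^n(\al')_n\frac{\Gamma_p(\al+N)}{\Gamma_p(\al)},\qquad(N-1)!=(-1)^Np^{n-1}(n-1)!\,\Gamma_p(N),$$
and so $N\binom{-\al}N\beta(\al,N)=(-1)^bpn\binom{-\al'}n$.

For the first pair we have $N=p\nu$. For the second we have $N=1-\al-p\nu$, and \eqref{refl} gives $\beta(\al,N)=(-1)^b\beta(\al,p\nu)$. In both cases we obtain
\begin{equation}\label{binom}
N\binom{-\al}N\beta(\al,p\nu)=pn\binom{-\al'}n,
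\end{equation}
and $\Phi(\al,N)=\Phi(\al,p\nu)$ by \eqref{Phisym}. Substituting these in \eqref{defPhi} gives \eqref{exact}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $\al=1/2$ and write $\Psi=\Psi_{1/2}$. If $\nu\in p^{r-1}\Z_p$, then Theorem \ref{t1}(ii) gives
$$\Psi(\nu)\equiv\Psi(0)\equiv4E_{\varphi(p^r)-2}\pmod{p^r}.$$
The first pair in \eqref{pairs} with $n=q$ yields \eqref{c1}. The second pair with $n=(q+1)/2$ has $\nu=-q/2$ and $n\binom{-1/2}n=\nu\binom{-1/2}{n-1}$, and it yields \eqref{c2}.

If $m\leqslant p-3$, then $\Psi$ is congruent modulo $p^m$ to a polynomial of degree less than $m$. Hence $\sum_{n=0}^m(-1)^n\binom mn\Psi(n)\equiv0\pmod{p^m}$. By \eqref{exact} and \eqref{const}, this is \eqref{c3}.
\end{proof}

\section{Proof of Theorem \ref{t2}}

\begin{lemma}\label{origin}
Let $p>3$ be a prime. For $u,x\in p\Z_p$ we have
$$\Phi(u,x)-\Phi(u,0)\equiv xB_{p-3}\pmod{p^2}.$$
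\end{lemma}

\begin{proof}
The series $\Phi(pz,py)$ is symmetric and lies in $\T_2$. So there are $c_0,c_1\in\Z_p$ with $\Phi(u,x)\equiv c_0+c_1(u+x)\pmod{p^2}$ for all $u,x\in p\Z_p$. Let $k=p^2-p-2$. Lemma \ref{prop} gives
$$\Phi(u,0)\equiv E_k(u)\equiv E_k(0)+kE_{k-1}(0)u\pmod{p^2}.$$
Thus
$$c_1\equiv kE_{k-1}(0)=2(1-2^k)B_k\equiv\frac32B_k\pmod p.$$
Kummer's congruence $B_k/k\equiv B_{p-3}/(p-3)\pmod p$ now shows that $c_1\equiv B_{p-3}\pmod p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Fix $y\in\Z_p$. For $0\leqslant k\leqslant a$ put
$$u_k=\al+a-k,\qquad\delta_k=\Psi_{u_k}(y)-\Psi_{u_k}(0).$$
By Lemmas \ref{gam} and \ref{origin}, $\delta_0\equiv pyB_{p-3}\pmod{p^2}$.

Let $1\leqslant k\leqslant a$. As $u_k\equiv-k\pmod p$, Lemma \ref{gam} and \eqref{betarec} give
$$\beta(u_k,py)^{-3}\equiv\prod_{j=1}^k\Bigl(1+\frac{py}{u_j}\Bigr)^{-3}\equiv1+3pyH_k\pmod{p^2}.$$
Dividing \eqref{diff} by $u_k^3\beta(u_k,py)^3$ and using \eqref{betarec} again, we find that
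$$\Psi_{u_k}(y)+\Psi_{u_{k-1}}(y)=\frac{2u_k+py}{u_k^3\,\beta(u_k,py)^3}\equiv\frac2{u_k^2}+py\,\frac{6kH_k-1}{k^3}\pmod{p^2}.$$
So $\delta_k+\delta_{k-1}\equiv py(6kH_k-1)/k^3\pmod{p^2}$. Multiplying by $(-1)^k$ and summing over $k$, we obtain $\delta_a\equiv pyW_a\pmod{p^2}$. In view of \eqref{const},
$$\Psi_\al(y)\equiv E_{p^2-p-2}(\al)+pyW_a\pmod{p^2}.$$

For $n=1$, the identity \eqref{exact} reads
$$S_N(\al)=(-1)^a(\al+a)+(\al+a)^3\Psi_\al(\nu),$$
where $(N,\nu)$ is $(p,1)$ or $(a+1,-\al')$. This proves \eqref{five1} and \eqref{five2}. Since $E_{p^2-p-2}(1/2)\equiv4E_{p^2-p-2}\pmod{p^2}$, the case $\al=1/2$ gives \eqref{five3} and \eqref{five4}.
\end{proof}

\section{Proof of Theorem \ref{t3}}

A formal alternating summation of \eqref{diff} over $u=\al,\al+1,\ldots$ would give \eqref{psiZ}, but the resulting series diverge $p$-adically. We therefore deform \eqref{diff} by a variable $t$, sum near $t=0$, and continue to $t=1$.

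Normalize the absolute value on $\C_p$ by $|p|=1/p$, and consider the affinoid
$$V=\bigl\{t\in\C_p:\ |t|\leqslant p,\ |1+t^d|\geqslant p^{-1/p^2}\bigr\}.$$
It contains the disc $|t|<1$ and the point $1$. Let $\mathcal B$ be the Banach algebra of rigid analytic functions on $V$, with the supremum norm.

Fix a branch of the $p$-adic logarithm. Let $\mathcal C$ be the ring of Coleman functions on the projective line with $0$, $\infty$ and the roots of $1+t^d$ removed. These points are distinct modulo $p$, because $p\nmid d$. We need the following properties of $\mathcal C$. They are due to Coleman \cite{C} and are reviewed in \cite[Section 2]{F}; see Propositions 2.4 and 2.5 there for the last two.
\begin{itemize}
\item[(C1)] $\mathcal C$ contains the overconvergent rigid analytic functions on the set $|t|=|1+t^d|=1$. In particular it contains $\mathcal B$ and $1/t$.
\item[(C2)] Each element of $\mathcal C$ has a primitive in $\mathcal C$, unique up to a constant.
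\item[(C3)] An element of $\mathcal C$ that vanishes on an annulus $c<|t|<1$ is zero.
\item[(C4)] If $h(t)\in\mathcal C$, then $h(t^p)\in\mathcal C$.
\end{itemize}
The operator $d^{-1}t\,\partial/\partial t$ lowers the first index of $\Li^\al_{s_1,\ldots,s_l}$ by one, and
$$\Li^\al_0(t)=\frac{t^{d\al}}{1+t^d},\qquad\Li^\al_{0,s_2,\ldots,s_l}(t)=-\frac{t^d}{1+t^d}\Li^\al_{s_2,\ldots,s_l}(t)\quad(l\geqslant2).$$
By (C1)--(C3), each of these series on $|t|<1$ therefore extends to a unique element of $\mathcal C$. Its value at $t=1$ is the number $\zeta_\al(s_1,\ldots,s_l)$ of Section 1.

Let $\mathcal A$ be the space of functions $h:\Z_p\to\mathcal B$ with $h(pz-c)\in\mathcal B\langle z\rangle$ for $0\leqslant c<p$. It is complete for the maximum of the Gauss norms of these $p$ series. The shift $(\sigma h)(u)=h(u+1)$ is an isometry of $\mathcal A$.

\begin{lemma}\label{inv}
The operator $1+t^d\sigma$ is invertible on $\mathcal A$.
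\end{lemma}

\begin{proof}
If $t\in V$ and $|t|\leqslant1$, then $|1+t^{dp}-(1+t^d)^p|\leqslant1/p$, and so $|1+t^{dp}|\geqslant p^{-1/p}$. If $|t|>1$, then $|1+t^{dp}|=|t|^{dp}$. Hence $1+t^{dp}$ is a unit of $\mathcal B$, and $\omega=t^{dp}/(1+t^{dp})$ has norm at most $p^{1/p}$.

The operator $\Delta=\sigma^p-1$ acts on each series $h(pz-c)$ as the forward difference in $z$. Since $\Delta^mz^j\in m!\,\Z[z]$, we have $\|\Delta^m\|\leqslant|m!|$. As $|m!|^{1/m}\to p^{-1/(p-1)}$, the series $\sum_m(-\omega\Delta)^m$ converges. Thus
$$(1+t^d\sigma)\sum_{j=0}^{p-1}(-t^d\sigma)^j=1+t^{dp}\sigma^p=(1+t^{dp})(1+\omega\Delta)$$
is invertible. The two factors on the left commute, so each of them is invertible.
\end{proof}

By Lemmas \ref{gam} and \ref{main}, we may expand $\Phi(u,x)$ and $G(u,x)$ at $x=0$. This makes them elements of $\mathcal A[[x]]$ that do not depend on $t$, and \eqref{diff} holds in $\mathcal A[[x]]$.

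\begin{lemma}\label{deform}
There are $\widetilde\Phi\in\mathcal A[[x]]$ and $r_0,r_1,r_2\in\mathcal B[[x]]$ such that
\begin{equation}\label{tdiff}
u^3\widetilde\Phi(u,x)+t^d(u+x)^3\widetilde\Phi(u+1,x)=G(u,x)+r_0+r_1u+r_2u^2.
\end{equation}
At $t=1$ we have $\widetilde\Phi=\Phi$ and $r_0=r_1=r_2=0$.
\end{lemma}

\begin{proof}
Let $h_j$, $G_j$ and $R_j$ be the coefficients of $x^j$ in $\widetilde\Phi$, $G$ and $r_0+r_1u+r_2u^2$, and put $h_j=0$ for $j<0$. Then \eqref{tdiff} says that
$$u^3(1+t^d\sigma)h_j-R_j=G_j-t^d\bigl(3u^2\sigma h_{j-1}+3u\,\sigma h_{j-2}+\sigma h_{j-3}\bigr)\qquad(j\geqslant0).$$
Each element of $\mathcal A$ is uniquely the sum of an element of $u^3\mathcal A$ and a polynomial in $\mathcal B[u]$ of degree at most $2$, namely its Taylor polynomial at $u=0$. By Lemma \ref{inv}, these equations thus determine $h_j$ and $R_j$ recursively.

At $t=1$ the recursion still has at most one solution, because $1+\sigma$ is injective on continuous functions $\Z_p\to\C_p$. By \eqref{diff}, that solution is $\Phi$, with all $R_j=0$.
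\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
(i) We first prove \eqref{psiZ} as an identity of formal power series. Put
$$w_k^\al(x)=\prod_{j=0}^{k-1}\Bigl(1+\frac x{\al+j}\Bigr)^3,\qquad Y_m^\al(t,x)=\sum_{k=0}^\infty(-1)^k\frac{t^{d(\al+k)}}{(\al+k)^m}w_k^\al(x),$$
and $F_\al=2Y_2^\al+xY_3^\al$. Expanding the product shows that each coefficient of $x^j$ in $Y_m^\al$ is a finite linear combination of the functions $\Li^\al_{m,s_1,\ldots,s_l}$. These coefficients therefore lie in $\mathcal C$, and $F_\al(1,x)=Z_\al(x)$.

Take $u=\al+k$ in \eqref{tdiff}, multiply by $(-1)^kt^{du}w_k^\al(x)/u^3$, and sum over $k\geqslant0$ in $\C_p[[t,x]]$. The left side telescopes, and we get
\begin{equation}\label{tele}
t^{d\al}\widetilde\Phi(\al,x)=\sum_{k=0}^\infty(-1)^kt^{d(\al+k)}w_k^\al(x)\frac{G(\al+k,x)}{(\al+k)^3}+\sum_{i=0}^2r_iY^\al_{3-i}.
\end{equation}
The indices with $p\mid\al+k$ are $k=a+pl$ with $l\geqslant0$. For these we have $\al+k=p(\al'+l)$, and \eqref{betarec} gives
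$$w_k^\al(x)\,\beta(\al+k,x)^3=\beta(\al,x)^3\,w_l^{\al'}(x/p).$$
By the definition of $G$, \eqref{tele} now becomes
$$t^{d\al}\widetilde\Phi(\al,x)=F_\al(t,x)-\frac{(-1)^a}{p^2}\beta(\al,x)^3F_{\al'}\Bigl(t^p,\frac xp\Bigr)+\sum_{i=0}^2r_iY^\al_{3-i}.$$

By (C1) and (C4), the coefficients of $x^j$ on the two sides belong to $\mathcal C$. They agree for $|t|<1$, so they are equal by (C3). We may therefore put $t=1$, and Lemma \ref{deform} yields
$$\Phi(\al,x)=Z_\al(x)-\frac{(-1)^a}{p^2}\beta(\al,x)^3Z_{\al'}\Bigl(\frac xp\Bigr).$$
With $x=py$ and \eqref{defPsi}, this is \eqref{psiZ} in $\C_p[[y]]$.

(ii) It remains to prove convergence. Let $\Omega$ be the finite set of rationals in $(0,1]$ with denominator $d$. The map $\al\mapsto\al'$ permutes $\Omega$, because $p\al'\equiv\al\pmod{\Z}$. For every $\al\in\Omega$ we have shown that
\begin{equation}\label{fix}
Z_{\al'}(y)=(-1)^ap^2\bigl(\beta(\al,py)^{-3}Z_\al(py)-\Psi_\al(y)\bigr).
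\end{equation}
Here $\beta(\al,py)^{-3}$ and $\Psi_\al(y)$ lie in $\Z_p\langle y\rangle$, and the former has constant term $1$.

Let $z_j(\al)$ be the coefficient of $y^j$ in $Z_\al(y)$. Suppose that $z_i(\al)\in\Z_p$ for all $i<j$ and all $\al\in\Omega$. Then \eqref{fix} gives
$$z_j(\al')-(-1)^ap^{j+2}z_j(\al)\in p^2\Z_p\qquad(\al\in\Omega).$$
The matrix of this linear system is congruent modulo $p$ to a permutation matrix, so it is invertible over $\Z_p$. By induction, $z_j(\al)\in p^2\Z_p$ for all $j$. Hence $Z_\al(py)\in\Z_p\langle y\rangle$, and \eqref{fix} shows that $Z_{\al'}(y)\in p^2\Z_p\langle y\rangle$. As $\al'$ runs over all of $\Omega$, the first assertion of the theorem follows.

We may now evaluate \eqref{psiZ} at $y=\nu$. Inserting the result in \eqref{exact} and using \eqref{binom}, we arrive at \eqref{clean}.
\end{proof}

\begin{thebibliography}{Su2}

\bibitem[C]{C} R. F. Coleman, \emph{Dilogarithms, regulators and $p$-adic $L$-functions}, Invent. Math. \textbf{69} (1982), 171--208.

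\bibitem[F]{F} H. Furusho, \emph{$p$-adic multiple zeta values I. $p$-adic multiple polylogarithms and the $p$-adic KZ equation}, Invent. Math. \textbf{155} (2004), 253--286.

\bibitem[G1]{G1} J. Guillera, \emph{On $p$-adic expansions of Ramanujan-like series}, arXiv:1910.01961.

\bibitem[G2]{G2} J. Guillera, \emph{Heuristic derivation of Zudilin's supercongruences for rational Ramanujan series}, arXiv:2312.16827.

\bibitem[GW]{GW} V. J. W. Guo and C. Wang, \emph{Refinements of Van Hamme's (E.2) and (F.2) supercongruences and two supercongruences by Swisher}, arXiv:2501.09626.

\bibitem[GZ]{GZ} V. J. W. Guo and W. Zudilin, \emph{Dwork-type supercongruences through a creative $q$-microscope}, J. Combin. Theory Ser. A \textbf{178} (2021), Art. 105362.

\bibitem[J]{J} D. Jarossay, \emph{$p$-adic multiple zeta values and $p$-adic pro-unipotent harmonic actions: summary of parts I and II}, arXiv:1611.01921.

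\bibitem[Mo]{Mo} E. Mortenson, \emph{A $p$-adic supercongruence conjecture of van Hamme}, Proc. Amer. Math. Soc. \textbf{136} (2008), 4321--4328.

\bibitem[Ro]{Ro} A. M. Robert, \emph{A Course in $p$-adic Analysis}, Grad. Texts in Math., Vol. 198, Springer, New York, 2000.

\bibitem[Su1]{Su1} Z.-W. Sun, \emph{A refinement of a congruence result by van Hamme and Mortenson}, Illinois J. Math. \textbf{56} (2012), 967--979.

\bibitem[Su2]{Su2} Z.-W. Sun, \emph{Open conjectures on congruences}, Nanjing Univ. J. Math. Biquarterly \textbf{36} (2019), 1--99.

\bibitem[Sw]{Sw} H. Swisher, \emph{On the supercongruence conjectures of van Hamme}, Res. Math. Sci. \textbf{2} (2015), Art. 18.

\bibitem[vH]{vH} L. van Hamme, \emph{Some conjectures concerning partial sums of generalized hypergeometric series}, in: $p$-adic Functional Analysis (Nijmegen, 1996), Lecture Notes in Pure and Appl. Math., Vol. 192, Dekker, 1997, pp. 223--236.

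\bibitem[Zu]{Zu} W. Zudilin, \emph{Ramanujan-type supercongruences}, J. Number Theory \textbf{129} (2009), 1848--1857.

\end{thebibliography}

\end{document}
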